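\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{Nonlinear stability of fast oscillations in the Brunel--Hakim model of an inhibitory network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
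Fast collective rhythms of inhibitory neurons are described by a Fokker--Planck equation in which the firing rate acts, after a delay, on both the drift and the diffusion. In 1999 Brunel and Hakim predicted by formal expansions that its stationary state gives way to a stable oscillation. We prove this prediction for strong inhibition. The stationary state is exponentially stable below a critical delay and unstable above it. Just above that delay, a periodic solution attracts all nearby solutions exponentially, up to a shift in time. This holds in the balanced limit for every strength of the activity-dependent noise, and also for fixed external drive and constant noise. The linearized problem is non-self-adjoint, and with activity-dependent noise it is of neutral type and does not smooth. We control it by resolvent bounds and the Gearhart--Pr\"uss--Greiner (GPG) theorem. After one differentiation in time, the linear part dominates the nonlinear part in the same Hilbert space. The sign of the cubic coefficient at the bifurcation is obtained from an exact recursion. The method also shows that a linearly stable stationary state is nonlinearly stable for every coupling and every positive delay.
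\end{abstract}

\section{Introduction}

Populations of neurons can oscillate much faster than any of their members fire. Brunel and Hakim \cite{BH} traced this phenomenon to delayed inhibition: a surge of activity silences the network one synaptic delay later, and the silence prepares the next surge. Individual cells spike rarely and irregularly, so the rhythm is visible only at the level of the population.

Their model is a Fokker--Planck equation for the distribution of membrane potentials, now called the nonlinear noisy leaky integrate-and-fire (NNLIF) equation \cite{CCP,CR}. Neurons that reach a threshold are reinjected at a reset potential. The flux through the threshold is the firing rate, and its delayed value determines the mean and the variance of the input to each cell. In \cite{BH} the instability of the stationary state was located and an amplitude equation was derived. These formal calculations predict a supercritical Hopf bifurcation, and hence a stable rhythm.

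The rigorous theory deals mostly with constant diffusion. Stationary states and relaxation for weak coupling are treated in \cite{CCP,CPSS}, and relaxation under instantaneous inhibition in \cite{Glob}. Global existence with delay is proved in \cite{CRSS}, where the existence and stability of periodic solutions are listed as open. Periodic solutions of an approximating delay differential equation are constructed in \cite{IRSS}, and large delays are studied in \cite{CCR2,RS}. The survey \cite{CR} of 2025 reports that no periodic solution of the equation itself had been obtained analytically. For a different model, with jumps in place of diffusion, periodic solutions are constructed by a Hopf bifurcation in \cite{CTV}.

The closest rigorous work is that of C\'aceres, Ca\~nizo and Ramos-Lora \cite{CCR1}. For constant diffusion they characterize linear stability of a stationary state by the zeros of an analytic function; see also \cite{FVM}. They deduce nonlinear stability when there is no delay, and leave the delayed case open. They also conjecture that in the unstable inhibitory region solutions approach a periodic solution. We know of no published proof that any periodic solution of the inhibitory equation is stable.

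The present paper proves such stability, with the activity-dependent noise of the original model included. We first show that linear stability implies nonlinear stability for every positive delay (Theorem \ref{thm:stat}). We then locate the critical delay for strong inhibition (Theorem \ref{thm:threshold}). The main result, Theorem \ref{thm:main}, states that just beyond this delay there is a periodic solution which is exponentially stable up to time shifts. These results are local. They concern small perturbations satisfying the natural compatibility conditions, and Theorem \ref{thm:main} says nothing about delays far above the threshold.

The main obstacle is the nature of the linearized operator. Reset and delay make it non-self-adjoint. Moreover, if the diffusion depends on the delayed rate, then the present rate contains a multiple of the delayed rate. Singularities are then reproduced forever, and the spectral mapping theorems for analytic or eventually compact semigroups do not apply. We follow the strategy that Berlyand, Safsten and Truskinovsky \cite{BST} used for traveling waves of a crawling cell near a bifurcation. One bounds the resolvent on a whole half-plane, converts this bound into decay by the GPG theorem, shows that the linear part dominates the nonlinear part, and measures stability up to shifts. In our problem the shifts act on time.

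Two further steps are needed here. First, our nonlinearity is of the same order as the linear part. We handle it by using the \emph{time derivative} of a state as its coordinate, which makes the flow analytic on the Hilbert space where the GPG theorem applies. Treating compatible data as a manifold is familiar from equations with state-dependent delay \cite{Wa}. Second, the direction of the bifurcation depends on a cubic coefficient. We compute it by testing the equation against parabolic cylinder functions, the special functions that also underlie the expansions in \cite{BH}. The passage from a flow to a map in the last section goes back to Ruelle and Takens \cite{RT}.

\section{The model}

Let $V_R<V_F$ be the reset and firing potentials, $I$ the external drive, $b$ the coupling and $d>0$ the delay. Inhibition means $b<0$. The probability density $p(v,t)$ on $(-\infty,V_F)$ and the firing rate $N(t)$ satisfy
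\begin{equation}\label{eq:BH}
\begin{cases}
\partial_tp+\partial_v\big[(I-v+bN(t-d))p\big]-a(N(t-d))\,\partial_v^2p=N(t)\,\delta_{V_R},\\
p(V_F,t)=0,\qquad N(t)=-a(N(t-d))\,\partial_vp(V_F,t),
\end{cases}
\end{equation}
where $a(N)=a_0+a_1N$ with $a_0>0$ and $a_1\ge0$.

Consider a stationary state with rate $N_*>0$, and put $a_*=a(N_*)$. Let $x=(v-I-bN_*)/\sqrt{a_*}$, let $y_R<y_F$ be the images of $V_R,V_F$, and let $L=y_F-y_R$. From now on $p$ is the density in the variable $x$. As in \cite{BH}, up to normalization, we introduce
\[
G=-\frac{bN_*}{\sqrt{a_*}},\qquad H=\frac{a_1N_*}{a_*}\in[0,1),\qquad \nu=\frac N{N_*}-1,\qquad n(t)=\nu(t-d).
\]
Thus $G$ measures inhibition, and $H$ is the fraction of the noise that the network generates itself. The stationary density is
\[
p_*(x)=N_*e^{-x^2/2}\int_{\max(x,y_R)}^{y_F}e^{\xi^2/2}\,d\xi ,
\]
and the condition $\int p_*=1$ determines $N_*$ from $y_R,y_F$. Every choice of $y_R<y_F$, $G\in\mathbb R$ and $H\in[0,1)$ comes from a unique choice of $a_0,a_1,b,I$.

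The source in \eqref{eq:BH} is equivalent to a jump condition at $y_R$ that does not involve $n$. We build it into the function spaces, and take all derivatives separately on the two sides of $y_R$:
\begin{align*}
\cH&=L^2\big((-\infty,y_F),e^{x^2/2}dx\big),\\
\cV&=\{u\in H^1_{\rm loc}:\ u,u',xu\in\cH,\ u(y_F)=0\},\\
\cD&=\{u\in\cV:\ u'',xu',x^2u\in\cH,\ u'(y_R+)-u'(y_R-)=u'(y_F)\}.
\end{align*}
These carry their natural Hilbert norms. A subscript $0$ denotes the subspace where $\int u\,dx=0$. For $u\in\cD$ set
\[
Au=u''+(xu)',\qquad Bu=Hu''+Gu',\qquad J(u)=-u'(y_F)/N_*,\qquad g=Bp_* .
\]
Both $A$ and $B$ map $\cD$ boundedly into $\cH_0$. For $u=p-p_*$, problem \eqref{eq:BH} becomes
\begin{equation}\label{eq:main}
\dot u=Au+n\,(g+Bu),\qquad \nu=Hn+(1+Hn)J(u).
\end{equation}
A \emph{solution} on $[0,t_1]$ is a pair $u\in H^1(0,t_1;\cD_0)\cap H^2(0,t_1;\cH_0)$, $\nu\in H^1(-d,t_1)$ satisfying \eqref{eq:main}. Its state at time $t$ is $U(t)=(u(t),\nu(t+\cdot)|_{(-d,0)})$.

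\begin{definition}
Let $X=\cV_0\times L^2(-d,0)$. A pair $U=(u_0,h)\in\cD_0\times H^1(-d,0)$ is an \emph{admissible state} if
\[
h(0)=Hh(-d)+(1+Hh(-d))J(u_0)\quad\text{and}\quad w_0:=Au_0+h(-d)(g+Bu_0)\in\cV_0 .
\]
Its \emph{velocity} is $W(U)=(w_0,h')\in X$. The distance between admissible states is
\[
\dist(U_1,U_2)=\|U_1-U_2\|_{\cD\times H^1}+\|W(U_1)-W(U_2)\|_X .
\]
\end{definition}
By Lemma \ref{lem:A}(b) in Appendix A, every state of a solution is admissible, so these conditions cannot be avoided in this class of solutions.

\section{Strong inhibition limits}

We consider two ways of letting $G\to\infty$.
\begin{itemize}
\item \textbf{Limit I (balanced drive).} The numbers $y_R<y_F$ and $H\in[0,1)$ are fixed and arbitrary. The external drive grows with the inhibition so that $I+bN_*$ stays constant. This is the short-delay regime of \cite{BH}.
\item \textbf{Limit II (fixed drive).} Here $H=0$, and $L$ and $y_F-G$ are fixed and arbitrary. This is \eqref{eq:BH} with $a_1=0$, fixed $a_0,I,V_R,V_F$, and $b\to-\infty$, as in \cite{CCR1,IRSS}.
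\end{itemize}
In Limit II one has $|b|=\sqrt{a_0}\,G/N_*$. This is an increasing function of $G>0$, and $\log(1/N_*)\sim y_F^2/2$. Hence $G^2\sim2\log|b|$.

Both limits are studied through one transfer function, which we now construct for arbitrary parameters. For $\Re\mu>0$ let
\[
\psi_\mu(x)=\int_0^\infty\xi^{\mu-1}e^{x\xi-\xi^2/2}\,d\xi,\qquad\text{so that}\qquad
\psi_\mu'=\psi_{\mu+1},\quad \psi_{\mu+2}-x\psi_{\mu+1}=\mu\psi_\mu .
\]
The last identity continues $\psi_\mu$ holomorphically to all $\mu\ne0,-1,-2,\dots$. Each $\psi_\mu$ is a nonconstant solution of $\psi''-x\psi'=\mu\psi$ with at most polynomial growth at $-\infty$. Define
\[
D(\mu)=\psi_\mu(y_F)-\psi_\mu(y_R)=\int_{y_R}^{y_F}\psi_{\mu+1}\,dx,\qquad
\rho_\mu=\frac{\psi_\mu'}{\psi_\mu},\qquad \rho_\mu^\pm(x)=\frac{x\pm\sqrt{x^2+4\mu}}2 .
\]
The function $D$ is holomorphic at $0$, with $D(0)>0$.

\begin{lemma}\label{lem:rho}
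\textup{(a)} If $\mu\notin(-\infty,0]$, then $\psi_\mu$ has no real zero, and $\rho_\mu(x)$ is a combination of $1$ and $\mu$ with positive coefficients.
\textup{(b)} If $\Re\mu\ge0$, then $D(\mu)\ne0$.
\textup{(c)} If $\Re\mu\ge1$, then $|\rho_\mu-\rho_\mu^+|\le\sqrt\pi$ and $|\partial_x\rho_\mu^+|\le1$ on $\mathbb R$.
\end{lemma}
\begin{proof}
Part (a) follows from
\[
e^{-x^2/2}\psi_\mu'\overline{\psi_\mu}=\int_{-\infty}^x\big(|\psi_\mu'|^2+\mu|\psi_\mu|^2\big)e^{-\xi^2/2}\,d\xi .
\]
If $\Re\mu\ge0$ and $\mu\neq0$, it gives $\Re\rho_\mu>0$ and $\Re(\mu/\rho_\mu)>0$. In particular $|\psi_\mu|$ is strictly increasing, which proves (b).

Now let $\Re\mu\ge1$. The recurrence $\rho_{\mu}=x+(\mu-1)/\rho_{\mu-1}$ gives $\Re\rho_\mu\ge\max(x,0)$; the case $\mu=1$ follows by continuity. Since $\Re\sqrt{x^2+4\mu}\ge|x|$, we also have $-\Re\rho_\mu^-\ge\max(-x,0)$ and $|\partial_x\rho_\mu^+|\le1$. By the Riccati equation for $\rho_\mu$, the difference $r=\rho_\mu-\rho_\mu^+$ satisfies
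\[
r'=-(\rho_\mu-\rho_\mu^-)\,r-\partial_x\rho_\mu^+,\qquad \Re(\rho_\mu-\rho_\mu^-)\ge|x| .
\]
Moreover $r\to0$ at $-\infty$, because $\psi_\mu\sim\Gamma(\mu)|x|^{-\mu}$ there. Using $\int_\xi^x|y|\,dy\ge(x-\xi)^2/4$, we obtain $|r(x)|\le\int_{-\infty}^xe^{-(x-\xi)^2/4}d\xi=\sqrt\pi$.
\end{proof}

For $u\in\cH_0$ and $\mu$ near the closed right half-plane, define
\[
\tilde u(\mu)=\frac1{N_*D(\mu)}\int u\,\psi_\mu\,dx .
\]
The singularity at $\mu=0$ is removable because $\int u=0$. Put $K(\mu)=D(\mu+1)/D(\mu)$ and
\begin{align}
\cB m(\mu)&=HK(\mu)K(\mu+1)\,m(\mu+2)-GK(\mu)\,m(\mu+1),\notag\\
Q(\mu)&=\frac{HK(\mu)K(\mu+1)}{\mu+2}-\frac{GK(\mu)}{\mu+1}.\label{eq:Q}
\end{align}
For $u\in\cD$, the jump condition gives $\int u''\psi_\mu=u'(y_F)D(\mu)+\int u\psi_\mu''$. Applied to $Ap_*=0$, this yields $\int p_*\psi_\mu=N_*D(\mu)/\mu$. Consequently, for $u\in\cD_0$,
\begin{equation}\label{eq:transform}
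\widetilde{Au}=\mu\tilde u-J(u),\qquad \widetilde{Bu}=\cB\tilde u-HJ(u),\qquad \tilde g=Q-H .
\end{equation}
We write $F[\mu,\lambda]=(F(\mu)-F(\lambda))/(\mu-\lambda)$ for divided differences.

\begin{lemma}\label{lem:res}
For $\Re\lambda\ge0$, the operator $\lambda-A:\cD_0\to\cH_0$ is invertible. If $u=(\lambda-A)^{-1}f$, then
\begin{equation}\label{eq:res}
J(u)=\tilde f(\lambda),\qquad \tilde u(\mu)=-\tilde f[\mu,\lambda],\qquad
\|u\|_\cD+(1+|\lambda|)^{1/4}|J(u)|\le C\|f\|_\cH ,
\end{equation}
with $C$ independent of $\lambda$. In particular, $Q(\lambda)\to H$ as $|\lambda|\to\infty$ in this half-plane.
\end{lemma}
\begin{proof}
If $(\lambda-A)u=f$, then $(\lambda-\mu)\tilde u(\mu)+J(u)=\tilde f(\mu)$. Setting $\mu=\lambda$ gives the first identity, and the second follows. If $f=0$, then $u(y_F)=u'(y_F)=0$ and $u'$ has no jump, so $u=0$ by uniqueness for ODEs. Invertibility and the bound now follow from Lemma \ref{lem:A}(a). For the last claim take $f=g$.
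\end{proof}

\begin{proposition}\label{prop:limit}
Let $K_\infty(\kappa)=\sqrt\kappa$ in Limit I and $K_\infty(\kappa)=(1+\sqrt{1+4\kappa})/2$ in Limit II. Let $Q_\infty=(HK_\infty^2-K_\infty)/\kappa$. As $G\to\infty$:
\begin{itemize}
\item[\textup{(a)}] $K(G^2\kappa)/G\to K_\infty(\kappa)$ and $Q(G^2\kappa)\to Q_\infty(\kappa)$, locally uniformly in $\Im\kappa>0$.
\item[\textup{(b)}] If $\Re\lambda\ge0$, then $Q(\lambda)\ne1$, and $|Q(\lambda)|=1$ implies $C^{-1}G^2\le|\lambda|\le CG^2$.
\item[\textup{(c)}] $Q(1)$ and $Q(2)$ are real and $O(G^2)$, and $HK(0)K(1)+GK(0)\le C|1-Q(0)|$.
\end{itemize}
Here $C$ is independent of $G$.
\end{proposition}
\begin{proof}
(a) For $x\in[y_R,y_F]$, the functions $\kappa\mapsto\rho_{G^2\kappa}(x)/G$ map the upper half-plane into itself, so they form a normal family. By Lemma \ref{lem:rho}(c) they converge to $K_\infty$ in the open first quadrant, uniformly in $x$. By Vitali's theorem they converge locally uniformly in the upper half-plane, again uniformly in $x$. Since $\Re K_\infty>0$ there, the ratio $\chi=\psi_\mu(y_R)/\psi_\mu(y_F)=\exp(-\int_{y_R}^{y_F}\rho_\mu)$ tends to $0$ for $\mu=G^2\kappa$. It remains to use $K(\mu)=(\rho_\mu(y_F)-\chi\rho_\mu(y_R))/(1-\chi)$ and \eqref{eq:Q}.

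(b) Let $\Re\lambda\ge0$ and $R=\rho^+_{\lambda+1}(y_F)$. By Lemma \ref{lem:rho}(c),
\[
\psi_{\lambda+1}(y_F-\xi)=\psi_{\lambda+1}(y_F)\,e^{-R\xi}(1+O(\xi)),\qquad 0\le\xi\le L .
\]
When $|R|$ is large we have $\Re R\ge|R|/2$. Then $D(\lambda)=\psi_{\lambda+1}(y_F)(R^{-1}+O(|R|^{-2}))$ and $D(\lambda+1)=\psi_{\lambda+1}(y_F)(1+O(|R|^{-1}))$, so that
\begin{equation}\label{eq:KR}
K(\lambda)=R+O(1).
\end{equation}
In Limit II, $|R|\ge y_F$ is always large. In Limit I, $K$ is independent of $G$, continuous and nonzero on the closed half-plane. So \eqref{eq:KR} holds uniformly in both limits.

Suppose that $Q(\lambda)=\zeta$ with $|\zeta|=1$. In Limit I, solving \eqref{eq:Q} for $G$ gives
\[
G=\frac{H(\lambda+1)K(\lambda+1)}{\lambda+2}-\zeta\frac{\lambda+1}{K(\lambda)}=(H-\zeta)\sqrt\lambda+O(1).
\]
As $1-H\le|H-\zeta|\le2$, the modulus $|\lambda|$ is comparable to $G^2$. Taking real parts excludes $\zeta=1$. In Limit II, the identity $R(R-y_F)=\lambda+1$ gives
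\[
G=-\zeta(R-y_F)(1+O(1/G)).
\]
Since $\Re(R-y_F)\ge0$, the value $\zeta=1$ is again excluded. Both $|R-y_F|$ and $|R|$ are comparable to $G$, so $|\lambda|$ is comparable to $G^2$.

(c) The numbers $K(0),\dots,K(3)$ are positive. In Limit I they are independent of $G$. In Limit II they are $O(G)$ by \eqref{eq:KR}, and $1-Q(0)=1+GK(0)$. The claims follow from \eqref{eq:Q}.
\end{proof}

\section{Stationary solutions}

In this section $y_R<y_F$, $G\in\mathbb R$, $H\in[0,1)$ and $d>0$ are arbitrary. Define
\[
\Delta(\lambda)=1-e^{-\lambda d}Q(\lambda).
\]
By Lemma \ref{lem:res}, we have $|\Delta|\ge(1-H)/2$ on the closed right half-plane outside a compact set that does not depend on $d$. So $\Delta$ has finitely many zeros in that half-plane. They decide stability:

\begin{theorem}\label{thm:stat}
If $\Delta$ has no zero with $\Re\lambda\ge0$, then there are $\varepsilon,C,\sigma>0$ such that every admissible $U_0$ with $\dist(U_0,0)<\varepsilon$ generates a unique global solution, and
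\[
\dist(U(t),0)\le Ce^{-\sigma t}\dist(U_0,0).
\]
If $\Delta(0)\ne0$ and $\Delta$ has a zero with $\Re\lambda>0$, then the stationary state is unstable.
\end{theorem}

We begin with the linearized problem
\begin{equation}\label{eq:lin}
\dot w=Aw+k(t-d)\,g,\qquad k(t)=Hk(t-d)+J(w).
\end{equation}
It corresponds to the operator $\cA(w,k)=(Aw+k(-d)g,\,k')$ on $X$, with domain
\[
\{(w,k)\in\cD_0\times H^1(-d,0):\ Aw+k(-d)g\in\cV_0,\ k(0)=Hk(-d)+J(w)\}.
\]
The following statement allows for critical eigenvalues, since we shall also use it at the bifurcation.

\begin{theorem}\label{thm:lin}
The operator $\cA$ generates a strongly continuous semigroup on $X$, and every zero of $\Delta$ with $\Re\lambda\ge0$ is an eigenvalue. If these zeros are all simple, then they are algebraically simple eigenvalues, and there are $C,\sigma>0$ with
\[
\|e^{t\cA}(1-\Pi)\|\le Ce^{-\sigma t}.
\]
Here $\Pi$ is the associated Riesz projection, and $\Pi=0$ if there are no such zeros.
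\end{theorem}
\begin{proof}
We check the three conditions of the GPG theorem, quoted in Appendix C, on the Hilbert space $\ker\Pi$.

\paragraph{Condition (i): strong continuity.} On $[0,d]$ the function $k(t-d)\in L^2$ is given by the data. Lemma \ref{lem:A}(b) produces $w\in L^2(0,d;\cD_0)\cap C([0,d];\cV_0)$, and the second equation in \eqref{eq:lin} then defines $k\in L^2(0,d)$. Repeating this step gives a strongly continuous semigroup on $X$, and the $L^2(\cD_0)$ norms of $w$ over successive steps grow at most exponentially. For large $\lambda$, the Laplace transform of the trajectory from $(f,h)$ therefore lies in the domain of $\cA$ and solves $(\lambda-\cA)(w,k)=(f,h)$. This equation has a unique solution, as we show next, so the generator is $\cA$.

\paragraph{Condition (ii): the spectrum.} For $\lambda$ near the closed right half-plane, \eqref{eq:transform} and \eqref{eq:res} show that $(\lambda-\cA)(w,k)=(f,h)$ is equivalent to
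\begin{equation}\label{eq:resolvent}
\begin{gathered}
k(\xi)=e^{\lambda\xi}k(0)+\int_\xi^0e^{\lambda(\xi-r)}h(r)\,dr,\qquad w=(\lambda-A)^{-1}\big(f+k(-d)g\big),\\
\Delta(\lambda)\,k(0)=\tilde f(\lambda)+Q(\lambda)\int_{-d}^0e^{-\lambda(d+r)}h(r)\,dr .
\end{gathered}
\end{equation}
The domain condition holds automatically, since $Aw+k(-d)g=\lambda w-f$. So the spectrum in this region consists exactly of the zeros of $\Delta$, and they are eigenvalues. At a simple zero the resolvent has a simple pole with a residue of rank one. The resolvent of the part of $\cA$ in $\ker\Pi$ is thus holomorphic near the closed right half-plane.

\paragraph{Condition (iii): the resolvent bound.} For $\Re\lambda\ge0$, every exponential in \eqref{eq:resolvent} has modulus at most one. For large $|\lambda|$ we have $|\Delta|\ge(1-H)/2$, and \eqref{eq:res} bounds $\tilde f(\lambda)$, $Q(\lambda)$ and $(\lambda-A)^{-1}$. Hence $\|k\|_{L^\infty}+\|w\|_{\cV}\le C\|(f,h)\|_X$. On the remaining compact set, the resolvent on $\ker\Pi$ is bounded by continuity.
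\end{proof}

The next lemma shows that in velocity coordinates the linear part dominates the nonlinear part.

\begin{lemma}\label{lem:flow}
Suppose $\Delta(0)\ne0$. Then $U\mapsto W(U)$ is a bi-Lipschitz bijection from a neighborhood of $0$ in the set of admissible states onto a neighborhood of $0$ in $X$. Each small admissible state generates a unique solution on $[0,d]$, and $S(t)W(U(0)):=W(U(t))$ defines a local semiflow on $X$. The map $W\mapsto S(\cdot)W\in C([0,d];X)$ is real analytic, and
\begin{equation}\label{eq:quad}
\|S(t)W-e^{t\cA}W\|_X\le C\|W\|_X^2,\qquad 0\le t\le d .
\end{equation}
If time is measured in units of $d$, this map is jointly analytic in $(W,d)$.
\end{lemma}
\begin{proof}
Consider the quadratic map
\[
\mathcal C(u_0,h)=\big(Au_0+h(-d)(g+Bu_0),\ h',\ h(0)-Hh(-d)-(1+Hh(-d))J(u_0)\big)
\]
from $\cD_0\times H^1(-d,0)$ to $\cH_0\times L^2(-d,0)\times\mathbb R$. To invert $D\mathcal C(0)$, express $u_0$ and $h$ through $h(-d)$ using the first two components. By \eqref{eq:res}, the third becomes a scalar equation for $h(-d)$ with coefficient $1-Q(0)=\Delta(0)\ne0$. So $\mathcal C$ is a local analytic diffeomorphism. The admissible states form the set $\mathcal C^{-1}(X\times\{0\})$, which proves the first claim.

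Next let $\mathbb E=\big(H^1(0,d;\cD_0)\cap H^2(0,d;\cH_0)\big)\times H^1(-d,d)$, and define
\[
\cN(u,\nu)=\Big(\dot u-Au-n(g+Bu),\ \ \nu-Hn-(1+Hn)J(u),\ \ \big(\dot u(0),\dot\nu|_{(-d,0)}\big)\Big).
\]
Multiplication by an $H^1$ function of time is bounded on $H^1$ spaces. Hence $\cN$ is a bounded quadratic map from $\mathbb E$ to $H^1(0,d;\cH_0)\times H^1(0,d)\times X$.

We claim that $D\cN(0)$ is invertible. In the equation $D\cN(0)(u,\nu)=(r_1,r_2,W)$, differentiate the first two components in time. Then $(\dot u,\dot\nu)$ solves \eqref{eq:lin} with the $L^2$ sources $\dot r_1,\dot r_2$ and initial value $W$. By Lemma \ref{lem:A}(b) this problem has exactly one solution with the required regularity. The constants of integration $u(0)$ and $\nu(-d)$ must be chosen so that the undifferentiated equations hold at $t=0$. This is possible in exactly one way, because $D\mathcal C(0)$ is invertible.

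So $\cN$ has an analytic local inverse. The pair $\cN^{-1}(0,0,W)$ is a solution with initial velocity $W$. By the first claim, its initial state is the small admissible state with that velocity. The velocity $(\dot u(t),\dot\nu(t+\cdot))$ depends linearly and boundedly on $(u,\nu)\in\mathbb E$ as an element of $C([0,d];X)$. This gives analyticity and \eqref{eq:quad}.

On $[0,d]$ the equation for $u$ is linear, with a given coefficient $n$ that is small in $L^\infty$. Uniqueness therefore follows from Lemma \ref{lem:A}(b), and it implies the semiflow property. Finally, after the substitution $t=dt'$ the spaces no longer depend on $d$, and $\cN$ is polynomial in $(u,\nu,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Suppose that $\Delta$ has no zero with $\Re\lambda\ge0$. Let $W_j=S(jd)W(U_0)$ and $y_j=e^{\sigma jd}\|W_j\|$, with $\sigma$ from Theorem \ref{thm:lin}. As long as $\|W_i\|\le\eta$ for $i<j$, the discrete Duhamel formula and \eqref{eq:quad} give
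\[
y_j\le Cy_0+C\eta\sum_{i<j}y_i .
\]
Gr\"onwall's inequality yields $y_j\le Cy_0(1+C\eta)^j$. Choose $\eta$ small, with $1+C\eta\le e^{\sigma d/2}$. If $C\|W_0\|\le\eta$, induction gives $\|W_j\|\le Ce^{-\sigma jd/2}\|W_0\|$ for all $j$. Lemma \ref{lem:flow} covers the intermediate times.

In the second case $e^{d\cA}$ has spectral radius greater than one. A fixed point of a continuous map that differs from such an operator by $O(\|W\|^2)$ is unstable \cite[Theorem 5.1.5]{He}.
\end{proof}

\section{Onset of oscillations}

From now on we work in Limit I or Limit II. Define the limiting phase $\varphi$ and frequency $\Omega$ by
\begin{align*}
&\text{Limit I:}&&\sin\varphi+\cos\varphi=H,\quad \varphi\in(\tfrac\pi2,\tfrac{3\pi}4],&&\Omega=\frac1{2\sin^2\varphi};\\
&\text{Limit II:}&&\varphi=\tfrac{2\pi}3,&&\Omega=\sqrt3 .
\end{align*}
The values for Limit I are those found formally in \cite{BH}.

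\begin{theorem}\label{thm:threshold}
For all large $G$ there are $d_c,\omega_c>0$, with $\omega_c/G^2\to\Omega$ and $\omega_cd_c\to\varphi$ as $G\to\infty$, such that the stationary state is exponentially stable for $0<d<d_c$ and unstable for $d>d_c$. At $d=d_c$ the only zeros of $\Delta$ with $\Re\lambda\ge0$ are $\pm i\omega_c$. They are simple, and the continuation $\lambda(d)$ of $i\omega_c$ satisfies $\Re\lambda'(d_c)>0$.
\end{theorem}
In Limit II this gives $d_c\sim\pi/(3\sqrt3\log|b|)$.

\begin{proof}
We first solve $|Q_\infty(iy)|=1$ for $y>0$. In Limit I, $Q_\infty(iy)=H-\xi+i\xi$ with $\xi=(2y)^{-1/2}$. The equation $(H-\xi)^2+\xi^2=1$ has one positive root, namely $\xi=\sin\varphi$. In Limit II, $Q_\infty=-1/r$, where $r=K_\infty-1$ satisfies $r(r+1)=iy$ and $\Re r\ge0$. Putting $r=e^{i\alpha}$ gives $\cos2\alpha+\cos\alpha=0$, so $\alpha=\pi/3$. In both limits the only solution is $y=\Omega$, and $Q_\infty(i\Omega)=e^{i\varphi}$.

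Let $M=\varphi-\Omega\,Q_\infty'(i\Omega)/Q_\infty(i\Omega)$. Direct differentiation gives
\begin{equation}\label{eq:M}
M=\varphi+\frac{(1-\tau)-i(1+\tau)}{2(1+\tau^2)}\quad\text{(Limit I)},\qquad
M=\frac{2\pi}3-\frac{\sqrt3}{14}-\frac{9i}{14}\quad\text{(Limit II)},
\end{equation}
where $\tau=-\cot\varphi\in(0,1]$. The derivative of $\log|Q_\infty(iy)|$ at $\Omega$ equals $\Im M/\Omega<0$. By Proposition \ref{prop:limit}(a),(b), for large $G$ the equation $|Q(i\omega)|=1$ has exactly one solution $\omega_c\ge0$, and $\omega_c/G^2\to\Omega$. Write $Q(i\omega_c)=e^{i\varphi_c}$ with $\varphi_c\to\varphi$, and set $d_c=\varphi_c/\omega_c$.

Imaginary zeros of $\Delta$ occur only at $\pm i\omega_c$, and only for $d\in d_c+(2\pi/\omega_c)\{0,1,2,\dots\}$. At any such delay, $\Delta'(i\omega_c)=d-Q'(i\omega_c)/Q(i\omega_c)$. Its imaginary part is negative, since
\begin{equation}\label{eq:Dprime}
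\omega_c\big(d_c-Q'(i\omega_c)/Q(i\omega_c)\big)\to M .
\end{equation}
So the zeros are simple. They move according to $\lambda'=-i\omega_c/\Delta'(i\omega_c)$, which has positive real part.

For $d=0$ the function $\Delta$ has no zero with $\Re\lambda\ge0$, by Proposition \ref{prop:limit}(b). For all $d\ge0$ such zeros lie in a fixed compact set. By Rouch\'e's theorem, the number of zeros with $\Re\lambda>0$ is therefore $0$ for $d\le d_c$ and at least $2$ for $d>d_c$. Since $\Delta(0)=1-Q(0)\ne0$, Theorem \ref{thm:stat} applies.
\end{proof}

We next expand the flow at $d=d_c$. Write $s=i\omega_c$ and $q=Q(s)=e^{sd}$. Define successively
\begin{equation}\label{eq:rec}
\begin{aligned}
m_{10}&=-Q[\mu,s],& m_{01}&=-Q[\mu,-s],\\
n_{20}&=\frac{\cB m_{10}(2s)}{q^2-Q(2s)},& n_{11}&=\frac{\cB(m_{10}+m_{01})(0)}{1-Q(0)},\\
F_{20}&=n_{20}Q+\cB m_{10},& F_{11}&=n_{11}Q+\cB(m_{10}+m_{01}),\\
m_{20}&=-F_{20}[\mu,2s],& m_{11}&=-F_{11}[\mu,0],
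\end{aligned}
\end{equation}
and finally
\begin{equation}\label{eq:beta}
\beta=\frac{\cB\big(m_{11}+m_{20}+n_{11}m_{10}+n_{20}m_{01}\big)(s)}{q\,\Delta'(s)} .
\end{equation}
The denominators are nonzero by Theorem \ref{thm:threshold}. By \eqref{eq:resolvent}, the vector $\mathbf e=s\,\big((s-A)^{-1}g,\ \xi\mapsto qe^{s\xi}\big)$ is an eigenvector of $\cA$ with eigenvalue $s$.

\begin{lemma}\label{lem:normal}
At $d=d_c$ there is a smooth map $P$ from a neighborhood of $0\in\mathbb C$ to $X$, with $P(z)=z\mathbf e+\bar z\bar{\mathbf e}+O(|z|^2)$, such that
\[
S(t)P(z)=P\big(e^{st}z(1+\beta t|z|^2)\big)+O(|z|^4),\qquad 0\le t\le d .
\]
\end{lemma}
\begin{proof}
Let $z(t)$ solve $\dot z=sz+\beta z^2\bar z$, with $\beta$ still to be determined. Then $z(t)=e^{st}z(0)(1+\beta t|z(0)|^2)+O(|z(0)|^5)$ for bounded $t$. We look for a real approximate solution
\[
u^a=\sum_{1\le j+k\le3}u_{jk}z^j\bar z^k,\qquad \nu^a=\sum_{1\le j+k\le3}\nu_{jk}z^j\bar z^k,\qquad u_{jk}\in\cD_0 .
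\]
By conjugation it suffices to consider $j\ge k$. The Taylor coefficients of $\nu^a(t-d)$ as a function of $z(t)$ are $n_{jk}=q^{k-j}\nu_{jk}$, except that $n_{21}=q^{-1}(\nu_{21}-d\beta\nu_{10})$.

With $\lambda=(j-k)s$, the terms of order $z^j\bar z^k$ in \eqref{eq:main} are
\begin{align*}
(\lambda-A)u_{jk}&=n_{jk}\,g+{\textstyle\sum}\,n_{j'k'}Bu_{j''k''}-\epsilon_{jk}\beta u_{10},\\
\nu_{jk}&=Hn_{jk}+J(u_{jk})+H{\textstyle\sum}\,n_{j'k'}J(u_{j''k''}).
\end{align*}
The sums run over $(j',k')+(j'',k'')=(j,k)$, and $\epsilon_{jk}$ is $1$ for $(j,k)=(2,1)$ and $0$ otherwise. By Lemma \ref{lem:res}, the first equation determines $u_{jk}$ once $n_{jk}$ is chosen. Put $m_{jk}=\tilde u_{jk}$ and
\[
F_{jk}=n_{jk}Q+\cB\,{\textstyle\sum}\,n_{j'k'}m_{j''k''}-\epsilon_{jk}\beta m_{10}.
\]
By \eqref{eq:transform} and \eqref{eq:res}, we have $m_{jk}=-F_{jk}[\mu,\lambda]$, and the second equation is equivalent to
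\begin{equation}\label{eq:solv}
\nu_{jk}=F_{jk}(\lambda).
\end{equation}

At order $(1,0)$, equation \eqref{eq:solv} holds with $n_{10}=1$ and $\nu_{10}=q$. At orders $(2,0)$, $(1,1)$ and $(3,0)$ it is a scalar equation for $\nu_{jk}$ with coefficient $\Delta(\lambda)\ne0$. The first two of these orders give \eqref{eq:rec}. At order $(2,1)$ we have $m_{10}(s)=-Q'(s)$ and $qn_{21}=\nu_{21}-d\beta q$. So $\nu_{21}$ cancels, and \eqref{eq:solv} says that $\beta(dq-Q'(s))$ equals the numerator in \eqref{eq:beta}. This is \eqref{eq:beta}, and we may take $\nu_{21}=0$.

Define $P(z(0))=(\dot u^a(0),\dot\nu^a|_{(-d,0)})\in X$. The residuals in \eqref{eq:main} are smooth functions of $z(t)$ that vanish to fourth order. Therefore, with $z=z(0)$,
\[
\cN(u^a,\nu^a)=\big(O(|z|^4),\,O(|z|^4),\,P(z)\big).
\]
Since $\cN^{-1}$ is Lipschitz, the exact solution with initial velocity $P(z)$ differs from $(u^a,\nu^a)$ by $O(|z|^4)$ in $\mathbb E$. Taking velocities at time $t$ proves the lemma.
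\end{proof}

\begin{proposition}\label{prop:sign}
Let $q_1=e^{i\varphi}$ and $q_2=Q_\infty(2i\Omega)$. As $G\to\infty$, $\beta/\omega_c\to E/M$, where
\begin{equation}\label{eq:E}
E=iq_1\sin\varphi+n_\infty(\cos\varphi-q_1^2),\qquad n_\infty=\frac{2q_2(q_1-q_2)}{q_1^2-q_2}.
\end{equation}
In Limit I, for every $H\in[0,1)$, and in Limit II, $\Re(E/M)<0$. Hence $\Re\beta<0$ for all large $G$.
\end{proposition}
\begin{proof}
\emph{Step 1: the limit.} Note that $|q_2|\neq1$, so $q_1^2\ne q_2$. For $j=1,2$, Proposition \ref{prop:limit}(c) gives
\[
(m_{10}+m_{01})(j)=-2\Re\frac{Q(j)-q}{j-i\omega_c}=O\big(|Q(j)|\,\omega_c^{-2}+\omega_c^{-1}\big)=O(G^{-2}).
\]
The last inequality in that proposition then shows that $F_{11}(0)=n_{11}=O(G^{-2})$.

Regard \eqref{eq:rec} as defining holomorphic functions of $\kappa=\mu/G^2$ on compact subsets of the upper half-plane. If $G^2m\to m^\infty$ locally uniformly, then Proposition \ref{prop:limit}(a) gives $\cB m\to\kappa Q_\infty m^\infty$. Divided differences also pass to the limit, by the maximum principle where their two arguments meet. Thus $G^2m_{jk}\to m_{jk}^\infty$ and $F_{jk}\to F_{jk}^\infty$.

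Put $\kappa_1=i\Omega$. We have $\kappa_1m_{10}^\infty(2\kappa_1)=q_1-q_2$, so $n_{20}\to n_\infty$ and $F^\infty_{20}(2\kappa_1)=q_1^2n_\infty$. At $\kappa=\kappa_1$,
\begin{align*}
\kappa_1m_{01}^\infty&=-\tfrac12(q_1-\bar q_1)=-i\sin\varphi,\\
\kappa_1m_{20}^\infty&=n_\infty(q_1-q_1^2)+\kappa_1q_1m_{10}^\infty,\\
\kappa_1m_{11}^\infty&=-\kappa_1q_1(m_{10}^\infty+m_{01}^\infty).
\end{align*}
The numerator in \eqref{eq:beta} therefore tends to
\[
q_1\kappa_1\big(m_{11}^\infty+m_{20}^\infty+n_\infty m_{01}^\infty\big)(\kappa_1)=q_1E .
\]
Together with \eqref{eq:Dprime}, this proves that $\beta/\omega_c\to E/M$. Write $M=|M|e^{-i\theta}$, where $0<\theta<\pi/2$ by \eqref{eq:M}. We must show that $\Re(Ee^{i\theta})<0$.

\emph{Step 2: Limit I.} Here $q_1=H-(1-i)\sin\varphi$ and $q_2=H-(1-i)\sin\varphi/\sqrt2$, with $H=(1-\tau)\sin\varphi$. Substitution in \eqref{eq:E} gives
\begin{equation}\label{eq:E1}
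\frac E{\sin^2\varphi}=-(1+i\tau)+(2-\sqrt2)\big[(1-\tau)+i(\sqrt2-1+\tau)\big]\frac\zeta{\zeta+\zeta_*},
\end{equation}
where
\[
\zeta=\zeta_1+i\zeta_2=\frac{\cos\varphi-q_1^2}{\sin\varphi},\qquad \zeta_*=c_*+\frac i{\sqrt2},\qquad c_*=1-\frac1{\sqrt2}.
\]
The square bracket has modulus at most $\sqrt2$, by the triangle inequality.

To bound the last factor, let $c=\cos\varphi\in[-1/\sqrt2,0)$. Then
\[
\zeta_2=-2c\in(0,\sqrt2],\qquad \zeta_1=\frac{(1-c)(1+2c)}{\sin\varphi},\qquad \zeta_1^2=\frac{1+3c-4c^3}{1+c}\le1 .
\]
Since $|\zeta_*|^2=2c_*$ and $\zeta_2^2\le\sqrt2\,\zeta_2$,
\[
16|\zeta+\zeta_*|^2-25|\zeta|^2=32c_*(1+\zeta_1)+16\sqrt2\,\zeta_2-9|\zeta|^2\ge32c_*(1+\zeta_1)+7\sqrt2\,\zeta_2-9 .
\]
If $\zeta_1\ge0$, the right side is positive because $32c_*>9$. If $\zeta_1<0$, then $\zeta_2>1$, and it is positive because $7\sqrt2>9$. Hence $|\zeta/(\zeta+\zeta_*)|\le4/5$.

Next, $\varphi=\pi/2+\arctan\tau\ge3/2+\tau/(1+\tau^2)$. By \eqref{eq:M},
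\[
\tan\theta=\frac{1+\tau}{2\varphi(1+\tau^2)+1-\tau}\le\frac{1+\tau}{4+\tau+3\tau^2}\le\frac3{10},
\]
where the last inequality is $9\tau^2-7\tau+2\ge0$. It follows that $\cos\theta-\tau\sin\theta\ge7/\sqrt{109}>0.67$. Now \eqref{eq:E1} gives
\[
\frac{\Re(Ee^{i\theta})}{\sin^2\varphi}\le-(\cos\theta-\tau\sin\theta)+\frac85(\sqrt2-1)<-0.67+0.663<0 .
\]

\emph{Step 3: Limit II.} Here $E=\frac{\sqrt3}2\,i\,(q_1+n_\infty)$, and \eqref{eq:M} gives $\theta<\pi/6$. Therefore
\[
\Re(Ee^{i\theta})\le-\tfrac{\sqrt3}2\big(\sin(\tfrac{2\pi}3+\theta)-|n_\infty|\big)<-\tfrac{\sqrt3}2\big(\tfrac12-|n_\infty|\big).
\]
The number
\[
q_2=\frac i{4\sqrt3}\bigg(1+\sqrt{\frac{\sqrt{193}+1}2}+i\sqrt{\frac{\sqrt{193}-1}2}\,\bigg)
\]
lies within $0.01$ of $-0.37+0.54i$. So $|q_2|<0.67$, $|q_1-q_2|<0.37$ and $|q_1^2-q_2|>1.39$. This gives $|n_\infty|<0.36$, which completes the proof.
\end{proof}

\begin{remark}
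In Limit I with $H=0$, formula \eqref{eq:E} gives $E=-\frac1{10}\big(13-5\sqrt2+i(9-5\sqrt2)\big)$, so that $\beta d_c\to-(0.53+0.30i)$ to two decimals. This agrees with the formal amplitude equation of \cite{BH}.
\end{remark}

\section{Stability of periodic solutions}

A time shift of a periodic solution is again a solution, so asymptotic stability can hold only up to shifts. Our main result is the following.

\begin{theorem}\label{thm:main}
In Limit I, for any $y_R<y_F$ and $H\in[0,1)$, and in Limit II, there is $G_0$ with the following property. For each $G>G_0$ there is $d_1>d_c$ such that, for all $d\in(d_c,d_1)$:
\begin{itemize}
\item[\textup{(a)}] Equation \eqref{eq:BH} has a nonconstant periodic solution $U_d$ with $p\ge0$, $\int p=1$ and $N>0$. As $d\downarrow d_c$, its minimal period tends to $2\pi/\omega_c$, and
\[
\max N-\min N\sim4N_*\varrho,\qquad \varrho^2=\frac{\Re\lambda'(d_c)}{|\Re\beta|}\,(d-d_c).
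\]
\item[\textup{(b)}] There are $\varepsilon,C,\sigma>0$, depending on $d$, such that every admissible $U_0$ with $\delta:=\inf_t\dist(U_0,U_d(t))<\varepsilon$ generates a unique global solution, and for some $t_0\in\mathbb R$,
\[
\dist\big(U(t),U_d(t+t_0)\big)\le C\delta e^{-\sigma t}\qquad\text{for all }t\ge0 .
\]
In particular, the firing rate converges exponentially to a shift of the periodic firing rate.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:flow} it suffices to work with velocities. We identify the spaces $X$ for different delays by measuring time in units of $d$.

\emph{Step 1: an attracting circle.} Let $\Phi_d=S(d/2)$. This map is analytic in $(W,d)$ near $(0,d_c)$, and $D\Phi_d(0)=e^{d\cA/2}$. By Theorems \ref{thm:lin} and \ref{thm:threshold}, the spectrum of $D\Phi_{d_c}(0)$ consists of two simple eigenvalues $e^{\pm i\vartheta}$ and a compact subset of the open unit disc. Here $\vartheta=\omega_cd_c/2\to\varphi/2\le3\pi/8$, so $0<\vartheta<2\pi/5$ for large $G$. The eigenvalue $e^{i\vartheta}$ continues to $e^{d\lambda(d)/2}$, whose modulus has derivative $\frac12d_c\Re\lambda'(d_c)>0$ at $d_c$.

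Lemma \ref{lem:normal} and Proposition \ref{prop:sign} give hypothesis (ii) of Theorem \ref{thm:NS} in Appendix B, with $c=\frac12d_c\beta$. So for small $d-d_c>0$ we obtain an invariant simple closed curve
\begin{equation}\label{eq:Gamma}
\Gamma=\{\varrho(e^{i\alpha}\mathbf e+e^{-i\alpha}\bar{\mathbf e})+o(\varrho):\ \alpha\in\mathbb R/2\pi\mathbb Z\},
\end{equation}
and a number $\gamma<1$ such that, for $W$ near $\Gamma$,
\begin{equation}\label{eq:attr}
\dist_X(\Phi_d^jW,\Gamma)\le C\gamma^j\dist_X(W,\Gamma).
\end{equation}

\emph{Step 2: the circle is a periodic orbit.} For small $t>0$ the set $S(t)\Gamma$ is close to $\Gamma$, by continuity and compactness. Also $\Phi_d^jS(t)\Gamma=S(t)\Phi_d^j\Gamma=S(t)\Gamma$ for all $j$. So \eqref{eq:attr} forces $S(t)\Gamma\subset\Gamma$, first for small $t$ and then for all $t\ge0$. Since $S(d/2)$ is a homeomorphism of $\Gamma$, the semiflow restricts to a continuous flow on $\Gamma$.

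Let $z(W)$ be the coefficient of $\mathbf e$ in $\Pi W$, where $\Pi$ is the projection at $d_c$. By Lemma \ref{lem:flow} and \eqref{eq:Gamma},
\begin{equation}\label{eq:rot}
z(S(t)W)=e^{i\omega_ct}z(W)+o(\varrho),\qquad |z(W)|=\varrho+o(\varrho),
\end{equation}
uniformly for $W\in\Gamma$ and bounded $t$. So the flow has no rest point, and $\Gamma$ is a single periodic orbit, with some minimal period $T_d$. The curve $z(\Gamma)$ winds once around $0$, so \eqref{eq:rot} gives $T_d\to2\pi/\omega_c$.

The state with velocity $z\mathbf e+\bar z\bar{\mathbf e}+o(\varrho)$ has $\nu=qz+\bar q\bar z+o(\varrho)$, and $|q|=1$. This gives the amplitude and $N>0$. The mass is one because $u\in\cD_0$, and $p\ge0$ by Lemma \ref{lem:A}(c). This proves (a).

\emph{Step 3: the time shift.} Let $W=W(U_0)$. By \eqref{eq:attr} and Lemma \ref{lem:flow} the solution is global. Choose $Y_j\in\Gamma$ nearest to $\Phi_d^jW$. Since $\Phi_d$ is Lipschitz,
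\[
\|\Phi_d^jW-Y_j\|+\|Y_{j+1}-\Phi_dY_j\|\le C\delta\gamma^j .
\]
The maps $S(t)$ with $0\le t\le T_d$ are uniformly Lipschitz near $\Gamma$. By periodicity, the maps $S(t)|_\Gamma$ with $t\in\mathbb R$ are uniformly Lipschitz too. Hence the points $(\Phi_d|_\Gamma)^{-j}Y_j$ have increments $O(\delta\gamma^j)$, and converge to some $Y\in\Gamma$ with $\|Y_j-\Phi_d^jY\|\le C\delta\gamma^j$. Thus $\|\Phi_d^jW-\Phi_d^jY\|\le C\delta\gamma^j$. Write $Y=W(U_d(t_0))$. The Lipschitz bound on $S(t)$ for $0\le t\le d/2$ extends the estimate to all times, which proves (b).
\end{proof}

\section{Appendix A}

Here we prove the properties of the reset operator $A$ used above.

\begin{lemma}\label{lem:A}
\begin{itemize}
\item[\textup{(a)}] The operator $A:\cD_0\subset\cH_0\to\cH_0$ has compact resolvent. For $\Re\lambda\ge0$ and $|\lambda|$ large, $\lambda-A$ is invertible and
\[
\|u\|_\cD+|\lambda|^{1/2}\|u\|_\cV+|\lambda|^{1/4}|J(u)|\le C\|(\lambda-A)u\|_\cH .
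\]
\item[\textup{(b)}] The space $\mathbb M=H^1(0,d;\cH_0)\cap L^2(0,d;\cD_0)$ embeds in $C([0,d];\cV_0)$, and $w\mapsto(\dot w-Aw,\,w(0))$ is an isomorphism from $\mathbb M$ onto $L^2(0,d;\cH_0)\times\cV_0$.
\item[\textup{(c)}] Along a solution of \eqref{eq:main} with $\|\nu\|_{L^\infty}$ small, $\|\min(p,0)\|_\cH$ decays exponentially. In particular, small nonnegative data stay nonnegative while $\nu$ is small, and small periodic solutions are nonnegative.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A_D$ be given by the same expression as $A$, with the jump condition replaced by continuity of $u'$. Multiplication by $e^{x^2/4}$ turns it into the Dirichlet oscillator $\partial_x^2-x^2/4+1/2$. So $A_D$ is self-adjoint with compact resolvent and form domain $\cV$. The form of $-A_D$ is $\|u'+xu\|_\cH^2$. It vanishes on $\cV$ only at $u=0$, so it is coercive. Statements (a) and (b) for $A_D$, on the spaces without the subscript $0$, follow from the spectral theorem, the trace theorem \cite{LM}, and the inequality $|J(u)|^2\le C\|u\|_\cV\|u\|_\cD$.

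Choose a smooth cutoff $\chi$, equal to $1$ near $y_R$ and supported in $|x-y_R|<L/2$, and put
\[
\cR u(x)=\tfrac12\chi(x)\,u(y_F-|x-y_R|).
\]
The function $\cR u$ depends only on the values of $u$ in $(y_F-L/2,y_F)$, and it vanishes on that interval. So $\cR^2=0$, and $1+\cR$ is an automorphism of $\cH$ and of $\cV$ with inverse $1-\cR$. The derivative of $\cR u$ jumps by $-u'(y_F)$ at $y_R$. Hence $1+\cR$ maps $\cD$ onto the domain of $A_D$, and it preserves $J$.

Reflection commutes with $\partial_x^2$, so
\[
(1+\cR)A(1-\cR)=A_D+A_1,\qquad A_1:\cV\to\cH\ \text{bounded}.
\]
We have $\|A_1(\lambda-A_D)^{-1}\|\le C|\lambda|^{-1/2}$, so (a) follows by a Neumann series. Likewise $\|A_1w\|_{L^2(0,t;\cH)}\le Ct^{1/2}\sup\|w\|_\cV$, so (b) follows by contraction on short time intervals. Both constructions preserve zero mass, because $\int Au=0$.

For (c), let $p^-=\min(p,0)\in\cV$, and test $\dot p=Ap+nBp$ against $p^-e^{x^2/2}$. This gives
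\[
\frac12\frac d{dt}\|p^-\|_\cH^2=Ne^{y_R^2/2}p^-(y_R)-\|(p^-)'+xp^-\|_\cH^2-n\big\langle H(p^-)'+Gp^-,\,(p^-)'+xp^-\big\rangle_\cH .
\]
The first term on the right is nonpositive, since $N>0$. For small $n$, coercivity bounds the rest by $-c\|p^-\|_\cV^2$.
\end{proof}

\section{Appendix B}

We use the Neimark--Sacker theorem in the following form. It combines the center manifold theorem for maps, including the exponential attractivity of that manifold, with the planar theorem; see \cite{RT}, \cite[Sections 2 and 6]{MM} and \cite[Chapters III and V]{Io}.

\begin{theorem}\label{thm:NS}
Let $X$ be a real Hilbert space, and let $(W,\epsilon)\mapsto\Phi_\epsilon(W)\in X$ be smooth near $(0,0)$, with $\Phi_\epsilon(0)=0$. Assume the following.
\begin{itemize}
\item[\textup{(i)}] The spectrum of $D\Phi_0(0)$ consists of algebraically simple eigenvalues $e^{\pm i\vartheta}$, with $0<\vartheta<2\pi/5$, and a compact subset of the open unit disc. The continuation of $e^{i\vartheta}$ has modulus $1+a\epsilon+O(\epsilon^2)$ with $a>0$.
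\item[\textup{(ii)}] There is a smooth map $P(z)=z\mathbf e+\bar z\bar{\mathbf e}+O(|z|^2)$, where $\mathbf e$ is an eigenvector for $e^{i\vartheta}$, such that
\[
\Phi_0(P(z))=P\big(e^{i\vartheta}z(1+c|z|^2)\big)+O(|z|^4),\qquad \Re c<0 .
\]
\end{itemize}
Then for small $\epsilon>0$ there is a simple closed curve $\Gamma$ that $\Phi_\epsilon$ maps homeomorphically onto itself. It has a parametrization $\alpha\mapsto\varrho(e^{i\alpha}\mathbf e+e^{-i\alpha}\bar{\mathbf e})+o(\varrho)$ with $\varrho^2=a\epsilon/|\Re c|$. There are $C>0$ and $\gamma<1$, depending on $\epsilon$, such that $\dist_X(\Phi_\epsilon^jW,\Gamma)\le C\gamma^j\dist_X(W,\Gamma)$ for all $j\ge0$ and all $W$ near $\Gamma$.
\end{theorem}
Hypothesis (ii) identifies the normal form. The image of $P$ agrees with the center manifold up to $O(|z|^4)$, so in the coordinate $z$ the reduced map at $\epsilon=0$ is $e^{i\vartheta}z(1+c|z|^2)+O(|z|^4)$.

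\section{Appendix C}

The Gearhart--Pr\"uss--Greiner theorem \cite[Theorem V.1.11]{EN} reads as follows.

\begin{theorem}
Let $\cA$ be an operator on a Hilbert space such that
\begin{itemize}
\item[\textup{(i)}] $\cA$ generates a strongly continuous semigroup;
\item[\textup{(ii)}] every $\lambda$ with $\Re\lambda>0$ lies in the resolvent set of $\cA$;
\item[\textup{(iii)}] $\sup_{\Re\lambda>0}\|(\lambda-\cA)^{-1}\|<\infty$.
\end{itemize}
Then $\|e^{t\cA}\|\le Ce^{-\sigma t}$ for some $C,\sigma>0$ and all $t\ge0$.
\end{theorem}

\end{document}
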